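# Partial likelihood inference for interaction networks that do not mix

Claude

*Autonomous unpublished manuscript*

**Summary.** Models for directed interactions let the past of a network drive its future. Their standard errors are justified by assuming that the observed information settles to a deterministic limit, or that dependence within the network is weak. Strong network effects can defeat both assumptions, since the network may need exponentially many events to mix. We show that neither assumption is needed when the covariates are the changes in a vector of network statistics. This class includes homophily, repetition, reciprocity and triadic closure, as well as Glauber dynamics and finite reversible Markov chains. A finite-sample normal approximation is proved for the studentized maximum partial likelihood estimator. It holds at every parameter value and involves no mixing time or spectral gap. Provided that the information is not nearly singular, polynomially many events suffice from any initial state. For arbitrary covariates and time-homogeneous rates, it suffices that the number of events be large relative to the squared number of states. That threshold is sharp, and it can be exponential in the number of actors.

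*Keywords:* Local asymptotic mixed normality; Metastability; Network data analysis; Partial likelihood inference; Point processes

## 1. Introduction

Time-stamped records of who contacts whom are commonly analyzed with the point process models of Butts (2008) and Perry and Wolfe (2013). Covariates computed from earlier events represent network effects, and their coefficients are estimated by partial likelihood. Conclusions about homophily or transitivity then rest on Wald statistics.

Perry and Wolfe prove asymptotic normality of their estimator by assuming that the information per event converges to a fixed matrix. But the covariates are produced by the process under study, and strong network effects can keep that process from averaging. In the dynamics of an exponential random graph model, for example, the mixing time can be exponential in the number of actors (Bhamidi et al., 2011). The information then depends on which phases the network happens to visit. Random information can invalidate the Wald statistic (Dickey and Fuller, 1979; Lai and Wei, 1982), even when the posterior distribution is approximately normal (Du et al., 2025). This raises three questions.

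**Ergodicity.** Must the network mix, or the information stabilize, for the usual intervals to be valid?

**Observation length.** How many events are needed, relative to the size of the network?

**Choice of covariates.** Do the answers depend on the kind of network effect being fitted?

Existing theory for growing networks imposes mixing or limited dependence; see Kreiß et al. (2019), Kreiss (2021) and Sit et al. (2021). Classical theory for Markov processes holds the chain fixed (Billingsley, 1961). Two other lines of work avoid mixing and are closest to ours. Bresler et al. (2018) and Shen et al. (2026), among others, learn graphical models from an unmixed trajectory, with error bounds rather than sampling distributions. Comets and Janžura (1998) and Deb (2025) obtain studentized limits at all temperatures from a single configuration of a random field. To our knowledge, no earlier result gives calibrated inference from the trajectory of a large, strongly dependent network whose information stays random.

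Section 2 sets out the model and defines covariates that have a potential. Section 3 gives the main theorem, in which a potential takes the place of ergodicity. Section 4 treats shorter observation periods. Section 5 treats general covariates and shows that the thresholds are sharp, and Section 6 concludes. Proofs are in Appendices A–C.

## 2. A point process model with finite memory

There are $N$ senders. The relevant past is summarized by a state $Y_t$ in a finite set $\Omega$. In state $y$, sender $i$ has a finite set $\mathcal J(i,y)$ of choices, and choosing $j$ moves the state to $y^{ij}$. A choice can be one receiver or a set of receivers. The intensity is

$$
\lambda_t(i,j)=a_t(i,Y_{t-})\,q_{\beta_0}(j\mid i,Y_{t-}),\qquad
q_\beta(j\mid i,y)=\frac{\nu(i,j,y)\,e^{\beta^{\mathsf T}x(i,j,y)}}{\sum_{k\in\mathcal J(i,y)}\nu(i,k,y)\,e^{\beta^{\mathsf T}x(i,k,y)}}. \tag{1}
$$

Here $x\in\mathbb R^p$ is the covariate vector and $\nu>0$ is a known offset. The sending rate $a_t(i,y)$ is an unknown measurable function. Dividing it by the denominator in (1) gives the baseline intensity of Perry and Wolfe.

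We observe $Y_0$ and the events $(t_m,i_m,j_m)$ in $[0,T]$. The estimator $\hat\beta$ maximizes

$$
\log PL(\beta)=\sum_{t_m\le T}\log q_\beta(j_m\mid i_m,Y_{t_m-}).
$$

Write $U$ for the gradient at $\beta_0$ and $I(\beta)$ for the negative Hessian, and put $I=I(\beta_0)$. Thus $I=\sum_m V_{i_m}(Y_{t_m-})$, where $V_i(y)$ is the covariance matrix of the covariates under $q_{\beta_0}(\cdot\mid i,y)$. The Wald statistic is

$$
Z=I(\hat\beta)^{1/2}(\hat\beta-\beta_0).
$$

Statistics are set to zero when they are undefined.

In a *potential model*, each sender remembers her last $d$ choices. The state is the collection of these $N$ ordered lists. To form $y^{ij}$, delete the oldest entry of list $i$ and append $j$. The set $\Omega$ is any collection of states that is closed under permutations within lists, and $\mathcal J(i,y)=\{j:y^{ij}\in\Omega\}$. Call a function on $\Omega$ *symmetric* if it is invariant under these permutations. We require that

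$$
x(i,j,y)=H(y^{ij}),\qquad \nu(i,j,y)=\nu(y^{ij}) \tag{2}
$$

for symmetric functions $H$ and $\nu$. Terms that do not involve $j$ cancel in (1). The covariate is therefore the change that the new message makes to the *potential* $H$.

For examples, let $n_{ij}$ count the appearances of receiver $j$ in list $i$, with $n_{ii}=0$. In the last column below, counts are taken after the oldest entry has been deleted.

| Effect | Component of $H$ | Covariate for $i\to j$ |
|---|---|---|
| homophily | $\sum z(i,j)\,n_{ij}$ | $z(i,j)$ |
| send | $\sum\binom{n_{ij}}2$ | $n_{ij}$ |
| receive | $\sum_{i<j}n_{ij}n_{ji}$ | $n_{ji}$ |
| 2-receive | $\frac13\sum n_{ij}n_{jh}n_{hi}$ | $\sum_h n_{jh}n_{hi}$ |
| 2-send + sibling + cosibling | $\sum n_{ih}n_{hj}n_{ij}$ | $\sum_h(n_{ih}n_{hj}+n_{hi}n_{hj}+n_{ih}n_{jh})$ |

Any other function of the counts is also allowed.

With $d=1$, the model is the Glauber dynamics of an arbitrary finite Gibbs measure, with every update recorded. It includes the logit dynamics of potential games (Blume, 1993) and tie-revision processes of the kind studied by Snijders (2001) and Mele (2017). With $N=1$ and $d=2$, the successive choices form an arbitrary finite reversible Markov chain.

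## 3. Normal approximation without mixing

A Wald statistic fails when the network can keep a running total of its own residuals and let that total influence the information. Our argument shows that a network with a potential cannot do this, unless $H$ itself has room to hold the total. A total over $n$ events is of order $\sqrt n$. The relevant comparison is therefore between $\sqrt n$ and the range of $H$.

### 3.1. Assumptions

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix.

**C1. The covariates and rates are bounded.** We have $|x(i,j,y)-x(i,k,y)|\le1$ for $j,k\in\mathcal J(i,y)$, and $a_t(i,y)\le r_i$ for constants $r_i>0$.

**C2. The covariates have a potential.** The model is of the form (2).

**C3. Senders never become entirely inactive.** We have $a_t(i,y)\ge r_i/\rho$ for some $\rho\ge1$, and $a_t(i,y)$ does not depend on sender $i$'s own list.

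The covariate bound in C1 fixes the units. Within the bounds in C3, a sender's rate may vary arbitrarily with time and with the messages of others. Nothing is assumed about the strength of the effects or about which senders influence each other.

Let $\pi(y)\propto\nu(y)\exp\{\beta_0^{\mathsf T}H(y)\}$. This distribution is stationary, whatever the rates. With $\mu$ the law of $Y_0$, define

$$
n=T\sum_i r_i,\qquad
R=1\vee\min_{c}\max_{y}|H(y)-c|,\qquad
\Gamma=\tfrac12\log\sum_y\frac{\mu(y)^2}{\pi(y)} .
$$

The number $n$ bounds the expected number of events, and equals it when $\rho=1$. The divergence $\Gamma$ is zero in equilibrium.

### 3.2. Main results

Throughout, $Z_0$ is a standard normal vector in $\mathbb R^p$, independent of the data.

**Theorem 1.** *There are constants $C,\gamma>0$, depending only on $p$, with the following property. Suppose that C1–C3 hold and that*

$$
dR(1+\Gamma)\sqrt{\rho/n}\le\delta<1. \tag{3}
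$$

*Then*

$$
\sup_{A\ \mathrm{convex}}\big|\mathbb P(Z\in A)-\mathbb P(Z_0\in A)\big|
\le C\delta^\gamma+\mathbb P\{\lambda_{\min}(I)<\delta^\gamma n\}. \tag{4}
$$

*The same bound holds for the Kolmogorov distance between any studentized contrast $c^{\mathsf T}(\hat\beta-\beta_0)/\{c^{\mathsf T}I(\hat\beta)^{-1}c\}^{1/2}$ and $\mathcal N(0,1)$. It also holds for the distance between $2\log\{PL(\hat\beta)/PL(\beta_0)\}$ and $\chi^2_p$.*

The last term in (4) only excludes nearly singular information. The matrix $I/n$ need not converge or concentrate, and the process need not be irreducible. The network may be trapped in one phase, may pass between phases a few times, or may sit at a critical point. In equilibrium, condition (3) does not involve $\beta_0$ at all.

For a network started far from equilibrium, $\mu/\pi$ can be exponentially large. Only its logarithm enters (3), and this gives a polynomial bound.

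**Corollary 1.** *Assume C1–C3. Suppose that $\nu=1$ and that each sender has a fixed set of at most $J$ choices, all of them always available. Let $0<\varepsilon<1$. For every $\beta_0$ and every initial state, if*

$$
n\ge\rho\,d^6N^4(1+\log J+|\beta_0|)^2\,\varepsilon^{-2/\gamma},
$$

*then the errors in Theorem 1 are at most $C\varepsilon+\mathbb P\{\lambda_{\min}(I)<\varepsilon n\}$.*

For the covariates in the table, the rescaling needed for C1 is polynomial in $N$ and $d$. The required number of events thus remains polynomial in the original units. Appendix A contains both proofs.

## 4. Shorter observation periods

Theorem 1 uses the full range of $H$, which is typically of order $N$. Two refinements cover smaller samples. We state them for sequences of models in which $p$ is fixed, $n\to\infty$, and everything else may vary.

Put $\bar U=U/\sqrt n$ and $\bar I=I/n$. Call the sequence *mixed normal* if

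$$
\mathbb E f(\bar U,\bar I)-\mathbb E f(\bar I^{1/2}Z_0,\bar I)\to0
$$

for every bounded continuous $f$. Suppose in addition that $|\bar I^{-1}|=O_P(1)$. Lemma 4 below then shows that $Z$ is asymptotically standard normal and asymptotically independent of $\bar I$. The usual intervals are therefore valid even conditionally on the information. Along subsequences, this is local asymptotic mixed normality in the sense of Le Cam and Yang (2000).

Define the information rate

$$
v_t(y)=\sum_i a_t(i,y)V_i(y)\Big/\sum_i r_i ,
$$

and let $\Delta=\sup|v_t(y^{ij})-v_t(y)|$ be the largest effect that one event can have on it.

**Theorem 2.** *Under C1–C3, either of the following conditions implies that the sequence is mixed normal.*

*(a) There are a fixed $k$ and numbers $R_*\ge1$, with $dR_*(1+\Gamma)\sqrt{\rho/n}\to0$, such that all but $o_P(n)$ of the values $H(Y_{t_m-})$ lie in $k$ balls of radius $R_*$. The centers may depend on the whole trajectory.*

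*(b) $\Gamma$ is bounded and $d\Delta\sqrt n\to0$.*

Condition (a) concerns only the fluctuations of $H$ that actually occur. In equilibrium, and for bounded $d$ and $\rho$, it holds whenever these are of smaller order than those of a random walk.

For condition (b), $\Delta$ is often $O(1/N)$. This is so if the $r_i$ are equal and each list affects the rates, choice probabilities and covariate differences of a bounded number of senders. The two conditions then complement each other.

**Corollary 2.** *Assume C1–C3, with $d$ and $\rho$ bounded, all choices always available, $Y_0\sim\pi$ and $\Delta=O(1/N)$. The sequence is mixed normal if $n/N^2\to0$ or $n/N^2\to\infty$. Suppose also that there are finitely many phases, meaning that under $\pi$ the vector $H/N$ is within $o_P(1)$ of a set of at most $k$ points, with $k$ fixed. Then the sequence is mixed normal whenever $n\to\infty$, with no condition relating $n$ to $N$.*

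These results are proved in Appendix B.

## 5. Covariates without a potential

Lag-specific coefficients, or separate coefficients for the 2-send, sibling and cosibling effects, generally violate C2. Mixing is still unnecessary for such models, but the number of states takes the place of $R$.

**Theorem 3.** *Consider any sequence of models (1) that satisfy C1 and whose rates $a(i,y)$ do not depend on time. If $n/|\Omega|^2\to\infty$, the sequence is mixed normal, for arbitrary initial states.*

The number of states is exponential in the size of the network. The next result shows that this cost cannot be avoided in general.

**Theorem 4.** *There are sequences of models, indexed by $m$, with $p=N=\rho=1$, $d=2$, $n\asymp m^2$ and $\bar I^{-1}=O_P(1)$, for which*

$$
\liminf_m\mathbb P(Z<0)>0.6 .
$$

*They can be taken in either of two forms.*

*(a) C1–C3 hold, $\Gamma$ is bounded, $R\asymp|\Omega|\asymp m$ and $\Delta\le1/m$.*

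*(b) C1 and C3 hold, and all $4m$ choices are always available. The true process is that of a potential model with $\Gamma$ bounded, but the fitted covariate has no potential.*

By part (a), none of the conditions $R^2=o(n)$, $n\Delta^2=o(1)$ and $|\Omega|^2=o(n)$ can be weakened by replacing $o$ with $O$.

In part (b), take $4m=2^b$ and regard the choices as the subsets of $b$ receivers copied on a message. Any covariate that satisfies C1 and has a potential then has $R\le2$. Its Wald statistic is asymptotically normal as soon as $n\to\infty$, if the information is nondegenerate. For the covariate in part (b), on the same data, the approximation still fails after a number of events of order $4^b$. Appendix C proves Theorems 3 and 4.

## 6. Conclusion

When the covariates have a potential, a network can be far from mixing while its Wald and likelihood ratio statistics are correctly calibrated. No change to the estimator or to its standard errors is needed. Potentials have mainly been valued because they give an explicit equilibrium. Corollary 1 and Theorem 4 show that they can also make the difference between a polynomial and an exponential sample size.

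The results have limits. Memory is measured in messages, so the clock-time windows and cumulative counts used by Perry and Wolfe are not covered. The exponent $\gamma$ has not been optimized, although Lemma 1 gives an error of order $\delta\log(e/\delta)$ for characteristic functions. We do not claim that the dependence on $d$, $\rho$ or $\Gamma$ is best possible.

## Appendix A. Results from Section 3

Constants $C$ and $c$ depend only on $p$ and may change from line to line. We write $\mathrm i=\sqrt{-1}$.

### A.1. Proof of Theorem 1

Regard $(\bar U,\bar I)$ and $(\bar I^{1/2}Z_0,\bar I)$ as vectors of dimension $p_*=p+p(p+1)/2$. Each has expected norm at most 2. By Lemma 1, applied with $G=H$, their characteristic functions differ at frequency $\omega$ by at most $C\delta^{1/2}(1+|\omega|)^3$.

Add independent normal noise with standard deviation $\sigma\le1$ to both vectors. By Fourier inversion, the resulting densities differ by at most $C\delta^{1/2}\sigma^{-p_*-3}$. Integrate over the ball of radius $1/\sigma$ and use Markov's inequality outside it. The total variation distance is then at most

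$$
C\delta^{1/2}\sigma^{-2p_*-3}+C\sigma .
$$

The noise moves each law by at most $C\sigma^{1/2}$ in Prokhorov distance. Choose

$$
\sigma=\delta^{1/(4p_*+8)},\qquad \gamma=\frac1{64(p_*+2)},\qquad \kappa=\delta^\gamma .
$$

The two original laws are then within Prokhorov distance $C\kappa^8$. Also $n^{-1/2}\le\delta\le\kappa^8$. We may assume that $\kappa$ is small, since otherwise (4) is trivial.

Strassen's coupling theorem provides a positive semidefinite matrix $\Sigma$, and a standard normal vector $Z_1$ independent of $\Sigma$, such that

$$
|\bar U-\Sigma^{1/2}Z_1|+|\bar I-\Sigma|\le C\kappa^8
$$

with probability at least $1-C\kappa^8$. Outside an event whose probability is at most the right side of (4), we also have $|Z_1|\le1/\kappa$, $|\bar I|\le1/\kappa$ and $\lambda_{\min}(\bar I)\ge\kappa$. We work on the event where all these bounds hold, and use the inequality

$$
|A^{1/2}-B^{1/2}|\le|A-B|\,/\,\lambda_{\min}(A)^{1/2}.
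$$

First, $W=\bar I^{-1/2}\bar U$ satisfies $|W-Z_1|\le C\kappa^6$. Put $\hat\theta=\hat\beta-\beta_0$ and $\hat I=I(\hat\beta)/n$. Lemma 4 shows that $\hat\beta$ exists and that

$$
\sqrt n|\hat\theta|\le C\kappa^{-3/2},\qquad
|\hat\theta|\le C\kappa^{13/2},\qquad
|\hat I-\bar I|+|I^{1/2}\hat\theta-W|\le C\kappa^{11/2}.
$$

Hence $|Z-Z_1|\le C\kappa^3$. The $\varepsilon$-neighborhood of the boundary of a convex set has standard normal measure at most $C\varepsilon$, and (4) follows.

A studentized contrast equals $e(\hat I)^{\mathsf T}Z$, where $e(A)=A^{-1/2}c/|A^{-1/2}c|$. Since $|e(\hat I)-e(\Sigma)|\le C|\hat I-\Sigma|/\kappa$, the contrast is within $C\kappa^3$ of $e(\Sigma)^{\mathsf T}Z_1$. The latter is exactly standard normal, if we take $e(\Sigma)$ to be a fixed unit vector when $\Sigma$ is singular.

Finally, Taylor expansion about $\hat\beta$ and Lemma 4 show that twice the log likelihood ratio is $|Z|^2\{1+O(|\hat\theta|)\}$. Its square root is therefore within $C\kappa^3$ of $|Z_1|$. ∎

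### A.2. Supporting lemmas for Theorem 1

Let $G:\Omega\to\mathbb R^p$ be symmetric, with $|G(y^{ij})-G(y^{ik})|\le1$. Center $G(y^{ij})$ at its mean under $q_{\beta_0}(\cdot\mid i,y)$. Call the result $\xi(i,j,y)$ and its covariance matrix $V_i^G(y)$. Summing over the observed events, define

$$
\bar U^G=n^{-1/2}\sum\xi,\qquad \bar I^G=n^{-1}\sum V^G .
$$

For $G=H$ these are $\bar U$ and $\bar I$.

**Lemma 1.** *Assume C1–C3 and (3), with $R$ computed from $G$. For every $s\in\mathbb R^p$ and every real symmetric matrix $B$,*

$$
\Big|\mathbb E\,e^{\mathrm i s^{\mathsf T}\bar U^G+\mathrm i\operatorname{tr}B\bar I}
-\mathbb E\,e^{-\frac12s^{\mathsf T}\bar I^Gs+\mathrm i\operatorname{tr}B\bar I}\Big|
\le C\delta\log(e/\delta)\,(1+|s|+|B|)^3 .
$$

The proof perturbs the model in a complex direction. Lemmas 2 and 3 control the perturbed generator, so we prove them first.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to complex $L^2(\pi)$. Let $w$ be a symmetric complex function with $|w-1|\le\varepsilon\le\frac12$. For each sender, define three operators.

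- $P_i$ is conditional expectation under $\pi$, given everything except the newest entry of list $i$.
- $S_if(y)$ evaluates $f$ after moving the oldest entry of list $i$ to the newest position.
- $Q_if=P_i(wf)/P_iw$.

The operator $S_i$ is unitary, commutes with multiplication by $w$, and satisfies $S_i^d=1$. An event from sender $i$ has transition operator $S_iP_i$. If $\pi$ is reweighted by $w$, this becomes $S_iQ_i$, which has norm at most 3. Set

$$
L_t^w=\sum_i a_t(i,\cdot)(S_iQ_i-1),\qquad
\mathcal E_t^w(f,g)=-\langle wL_t^wf,g\rangle .
$$

By C3, multiplication by $a_t(i,\cdot)$ commutes with $P_i$, $S_i$ and $Q_i$. In particular $\pi$ is stationary for the true generator $L^1_t$. Hence

$$
D_t(f):=\operatorname{Re}\mathcal E_t^1(f,f)
=\tfrac12\sum_{y,i,j}\pi(y)\,a_t(i,y)\,q_{\beta_0}(j\mid i,y)\,|f(y^{ij})-f(y)|^2 .
$$

Let $D$ be the same form with $r_i$ in place of $a_t(i,y)$, so that $D/\rho\le D_t\le D$. For $t\notin[0,T]$ we set $a_t(i,y)=r_i$.

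The next lemma is a sector condition in the sense of Varadhan (1995), together with a bound on its perturbation.

**Lemma 2.** *For all $f$ and $g$,*

$$
|\mathcal E_t^1(f,g)|\le Cd\sqrt{D_t(f)D_t(g)},\qquad
|\mathcal E_t^w(f,g)-\mathcal E_t^1(f,g)|\le Cd\,\varepsilon\sqrt{D_t(f)D_t(g)} .
$$

*Proof.* It suffices to treat one sender with unit rate. The general case follows by applying that bound to $\sqrt{a_t(i,\cdot)}f$ and $\sqrt{a_t(i,\cdot)}g$, and summing with the Cauchy–Schwarz inequality.

Drop the subscripts. Since $\|SPf\|=\|Pf\|$,

$$
2D(f)=\|(1-P)f\|^2+\|f-SPf\|^2 .
$$

Thus $\|(1-P)f\|$ and $\|(1-S)f\|$ are both at most $2\sqrt{D(f)}$.

Let $\bar g=d^{-1}\sum_{k<d}S^kg$, which is fixed by $S$. Write $1-SQ=(1-S)+S(1-Q)$ and note that $P\{w(1-Q)f\}=0$. This gives

$$
\mathcal E^w(f,g)=\langle w(1-S)f,\;g-\bar g\rangle+\langle w(1-Q)f,\;(1-P)S^{-1}g\rangle. \tag{5}
$$

The right-hand factors do not involve $w$. Their norms are at most $d\sqrt{D(g)}$ and $4\sqrt{D(g)}$ respectively.

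For the left-hand factors, put $f_0=(1-P)f$. Then $(1-Q)f=f_0-Qf_0$ and $Qf_0=P\{(w-1)f_0\}/Pw$. Therefore

$$
\|w(1-Q)f-f_0\|\le4\varepsilon\|f_0\|,\qquad
\|(w-1)(1-S)f\|\le\varepsilon\|(1-S)f\| .
$$

Both claims now follow from (5). ∎

For a function $u$ of time, write $\|u\|_*^2=\int_{\mathbb R}\|u(t)\|^2dt$. The following estimate tests an evolution equation against the Hilbert transform of its solution, a device due to Kaplan (1966).

**Lemma 3.** *Let $\varepsilon\le\varepsilon_0:=c/(d\sqrt\rho)$, with $c$ sufficiently small, and let $b>0$. Suppose that $u:\mathbb R\to L^2(\pi)$ is locally absolutely continuous, that $\|u\|_*+\|u'\|_*<\infty$, and that*

$$
u'+L_t^wu-bu=-h
$$

*almost everywhere. Then $b\|u\|_*\le8\|h\|_*$. Moreover, every eigenvalue of $L_t^w$ has nonpositive real part.*

*Proof.* By Lemma 2,

$$
\operatorname{Re}\mathcal E_t^w(f,f)\ge\tfrac12D_t(f),\qquad
|\mathcal E_t^w(f,g)|\le Cd\sqrt{D_t(f)D_t(g)} .
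$$

For every square-integrable $v$,

$$
\int\langle wu',v\rangle\,dt=\int\big\{\mathcal E_t^w(u,v)+b\langle wu,v\rangle-\langle wh,v\rangle\big\}\,dt. \tag{6}
$$

Let $\hat u$ be the unitary Fourier transform of $u$ in time, and put

$$
M=\int|\tau|\,\|\hat u(\tau)\|^2d\tau,\qquad \mathcal D=\int D_t(u)\,dt .
$$

First take $v$ with $\hat v(\tau)=\mathrm i\operatorname{sgn}(\tau)\hat u(\tau)$. The left side of (6) is $\int|\tau|\langle w\hat u,\hat u\rangle d\tau$, whose real part is at least $M/2$. Plancherel's identity gives $\|v\|_*=\|u\|_*$ and

$$
\int D_t(v)\,dt\le\int D(v)\,dt=\int D(u)\,dt\le\rho\,\mathcal D .
$$

Consequently

$$
M\le Cd\sqrt\rho\,\mathcal D+3b\|u\|_*^2+3\|h\|_*\|u\|_*. \tag{7}
$$

Next take $v=u$. The real part of the left side of (6) is now $-\int\tau\operatorname{Im}\langle w\hat u,\hat u\rangle d\tau$, which is at most $\varepsilon M$. Thus

$$
\tfrac12\mathcal D+\tfrac12b\|u\|_*^2\le\varepsilon M+\tfrac32\|h\|_*\|u\|_* .
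$$

Substitute (7). For small $c$ the terms in $\mathcal D$ are absorbed, leaving $\frac14b\|u\|_*^2\le2\|h\|_*\|u\|_*$.

Finally, suppose that $L_t^wf=\lambda f$ with $\|f\|=1$. Then $-\lambda=\mathcal E_t^w(f,f)/\langle wf,f\rangle$, and

$$
\operatorname{Re}\big\{\mathcal E_t^w(f,f)\,\overline{\langle wf,f\rangle}\big\}\ge(\tfrac12-Cd\varepsilon)D_t(f)\ge0 .
$$

Hence $\operatorname{Re}\lambda\le0$. ∎

*Proof of Lemma 1.* We may assume that $s\ne0$ and, after subtracting a constant, that $|G|\le R$. Put $A=1+|s|^2+|B|$ and

$$
\phi_i(y)=\sum_jq_{\beta_0}(j\mid i,y)\,e^{\mathrm i s^{\mathsf T}\xi(i,j,y)/\sqrt n},\qquad
z_i(y)=\phi_i(y)\,e^{\mathrm i\operatorname{tr}\{BV_i(y)\}/n}.
$$

Since $\xi$ is centered and $|\xi|\le1$, we have $|z_i|\le1$ and $|z_i-1|\le A/n$.

*Step 1: an analytic function.* For complex $\zeta$ with $|\zeta|\le r:=\varepsilon_0/(2R)$, let $w=\exp(\zeta s^{\mathsf T}G/|s|)$. Then $|w-1|\le\varepsilon_0$. Let $q^\zeta(j\mid i,y)$ be proportional to $q_{\beta_0}(j\mid i,y)w(y^{ij})$, normalized to sum to one. Define

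$$
g(t,y)=\mathbb E\Big[\prod_{t<t_m\le T}z_{i_m}(Y_{t_m-})\,
\frac{q^\zeta(j_m\mid i_m,Y_{t_m-})}{q_{\beta_0}(j_m\mid i_m,Y_{t_m-})}\ \Big|\ Y_t=y\Big],
$$

$$
F(\zeta)=\frac1{\delta^2T}\int_0^{\delta^2T}\mathbb E\,g(t,Y_t)\,dt .
$$

The function $g$ solves the backward equation

$$
g'+L_t^wg+K_tg=0,\qquad g(T)=1,\qquad K_t=\sum_ia_t(i,\cdot)(z_i-1)S_iQ_i ,
$$

where $\|K_t\|\le3A/T$. The coefficients are analytic in $\zeta$, so $F$ is analytic. For real $\zeta$, the ratios $q^\zeta/q_{\beta_0}$ multiply to a likelihood ratio. Therefore

$$
|F(\zeta)|\le1\qquad\text{for real }\zeta. \tag{8}
$$

*Step 2: a bound on the disc.* Let $b=48A/T$. Set $u(t)=e^{b(t-T)}\{g(t)-1\}$ on $[0,T]$ and $u(t)=0$ for $t>T$. For $t<0$, continue $u$ as the solution of $u'+L_t^wu-bu=0$. The coefficients are constant there, so the eigenvalue statement of Lemma 3 shows that $u$ decays exponentially as $t\to-\infty$.

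Lemma 3 now applies with $h=K_t\{u+e^{b(t-T)}\}$ on $[0,T]$ and $h=0$ elsewhere. It gives

$$
\frac{48A}T\|u\|_*\le\frac{24A}T\big(\|u\|_*+\sqrt T\big),
$$

so that $\|u\|_*\le\sqrt T$. Hence $T^{-1}\int_0^T\|g(t)\|^2dt\le e^{98A}$.

Since $\pi$ is stationary, the density of $Y_t$ with respect to $\pi$ has norm at most $e^\Gamma$. The Cauchy–Schwarz inequality yields

$$
\log|F(\zeta)|\le\Theta:=\Gamma+\log(1/\delta)+49A\qquad\text{for }|\zeta|\le r. \tag{9}
$$

*Step 3: interpolation.* In the upper half-disc, the harmonic measure of the arc, seen from $\zeta$, is

$$
\frac2\pi\arg\frac{r+\zeta}{r-\zeta}\le\frac{2|\zeta|}r .
$$

The same bound holds in the lower half-disc. Since $\log|F|$ is subharmonic, (8) and (9) imply that $\log|F(\zeta)|\le2\Theta|\zeta|/r$. Thus $|F|\le e^2$ on the disc of radius $r/\Theta$. By Schwarz's lemma,

$$
|F(\zeta)-F(0)|\le C\Theta|\zeta|/r\qquad\text{for }|\zeta|\le r/\Theta. \tag{10}
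$$

Take $\zeta_0=\mathrm i|s|/\sqrt n$. By (3),

$$
\Theta|\zeta_0|/r\le C\delta|s|\{A+\log(1/\delta)\}. \tag{11}
$$

If $|\zeta_0|>r/\Theta$, then (11) makes the lemma trivial. We therefore assume that (10) applies at $\zeta_0$. In particular $|s|\le\sqrt n$.

*Step 4: the two values of $F$.* At $\zeta_0$ we have $q^\zeta/q_{\beta_0}=e^{\mathrm i s^{\mathsf T}\xi/\sqrt n}/\phi_i$. The product defining $g$ is then exactly $\exp(\mathrm i s^{\mathsf T}\bar U^G+\mathrm i\operatorname{tr}B\bar I)$, with the events up to time $t$ omitted. For $t\le\delta^2T$, those events contribute at most $\delta^2$ to $\mathbb E|\bar U^G|^2$, to $\mathbb E|\bar I^G|$ and to $\mathbb E|\bar I|$. So $F(\zeta_0)$ is within $\delta|s|+\delta^2|B|$ of the first expectation in the lemma.

At $\zeta=0$ the product is $\prod z_{i_m}$. Taylor expansion gives

$$
\big|\phi_i-\exp\{-s^{\mathsf T}V_i^Gs/(2n)\}\big|\le|s|^3n^{-3/2}.
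$$

All factors have modulus at most one, and their expected number is at most $n$. So $F(0)$ is within $|s|^3/\sqrt n+\delta^2A$ of the second expectation. Combining these two estimates with (10), (11) and $n^{-1/2}\le\delta$ completes the proof. ∎

The last lemma is the standard quadratic expansion for multinomial logit likelihoods.

**Lemma 4.** *Under C1, $e^{-|\theta|}I\preceq I(\beta_0+\theta)\preceq e^{|\theta|}I$ for all $\theta$. Suppose that $I$ is nonsingular and that $W=I^{-1/2}U$ satisfies $|W|\le\lambda_{\min}(I)^{1/2}/12$. Then $\hat\beta$ exists and is unique, and $\hat\theta=\hat\beta-\beta_0$ satisfies*

$$
|I^{1/2}\hat\theta|\le3|W|,\qquad |I^{1/2}\hat\theta-W|\le C|\hat\theta|\,|W| .
$$

*Proof.* The ratio $q_{\beta_0+\theta}/q_{\beta_0}$ lies between $e^{-|\theta|}$ and $e^{|\theta|}$. A variance is a minimum of mean squared deviations, so the first claim follows.

The case $W=0$ is immediate. Otherwise, on the ellipsoid $|I^{1/2}\theta|=3|W|$ we have $|\theta|\le\frac14$, and

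$$
\log PL(\beta_0+\theta)-\log PL(\beta_0)\le3|W|^2-\tfrac92e^{-1/4}|W|^2<0 .
$$

Strict concavity places the maximizer inside the ellipsoid. The last bound follows from the score equation $U=\int_0^1I(\beta_0+t\hat\theta)\,dt\;\hat\theta$ and the first claim. ∎

### A.3. Proof of Corollary 1

Choosing the entry that has just been deleted leaves $H$ unchanged. By C1, any event therefore changes $H$ by at most 1. Any state can be reached from any other in $Nd$ events, so

$$
R\le Nd,\qquad \min_y\pi(y)\ge J^{-Nd}e^{-|\beta_0|Nd}.
$$

It follows that $1+\Gamma\le Nd(1+\log J+|\beta_0|)$. Apply Theorem 1 with $\delta=\varepsilon^{1/\gamma}$. ∎

## Appendix B. Results from Section 4

### B.1. Proof of Theorem 2

The pairs $(\bar U,\bar I)$ are tight. It therefore suffices to show, for fixed $s$ and $B$, that

$$
\mathbb E\,e^{\mathrm i s^{\mathsf T}\bar U+\mathrm i\operatorname{tr}B\bar I}
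-\mathbb E\,e^{-\frac12s^{\mathsf T}\bar Is+\mathrm i\operatorname{tr}B\bar I}\to0. \tag{12}
$$

*Part (a).* Fix $0<\alpha<\frac12$. Let $\psi$ be a continuous sawtooth with period $R_*/\alpha$. In each period it has slope $-(1-\alpha)/\alpha$ on an interval of length $R_*$, and slope 1 elsewhere. For a shift $o$, define $G$ coordinatewise by $G_l=\psi(H_l+o)$.

The function $\alpha G$ is symmetric, its differences between choices are at most 1, and its radius is at most $\sqrt p\,R_*$. Apply Lemma 1 to $\alpha G$ at frequency $s/\alpha$. This gives (12) with $\bar U^G$ in place of $\bar U$ and $s^{\mathsf T}\bar I^Gs$ in place of $s^{\mathsf T}\bar Is$, uniformly in $o$.

Suppose that $H(y)$ lies in one of the $k$ balls. Then every $H(y^{ij})$ lies in the concentric ball of radius $2R_*$. Let $E$ be the event that some coordinate projection of one of these enlarged balls, shifted by $o$, meets a descending piece of $\psi$. If $o$ is uniform over a period, then $\mathbb P(E)\le5kp\alpha$. So in each model we can fix an $o$ for which this bound holds.

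Off $E$, the functions $G$ and $H$ contribute identically to the score and to the information at all but $o_P(n)$ events. Thus $\bar I^G-\bar I=o_P(1)$ off $E$.

The difference of the two normalized scores is a martingale with jumps at most $2/(\alpha\sqrt n)$. If it is stopped at its $\lceil\eta n\rceil$th nonzero jump, its second moment is at most $4(\eta+1/n)/\alpha^2$. Since $\eta>0$ is arbitrary, $\bar U^G-\bar U=o_P(1)$ off $E$ as well.

The upper limit of the modulus of the left side of (12) is therefore at most $Ck\alpha$. Let $\alpha\to0$.

*Part (b).* Suppose first that $Y_0\sim\pi$. Let $f$ be a real function that changes by at most $\Delta$ at each event. Then $\int_0^TD_\tau(f)\,d\tau\le n\Delta^2/2$.

Fix $t\le T$. For $\tau\le t$ put $u(\tau,y)=\mathbb E\{f(Y_t)\mid Y_\tau=y\}-f(y)$. The backward equation and Lemma 2 give

$$
\tfrac12\tfrac{d}{d\tau}\|u\|^2=D_\tau(u)+\mathcal E_\tau^1(f,u)\ge\tfrac12D_\tau(u)-Cd^2D_\tau(f).
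$$

Since $u(t)=0$, integration gives $\int_0^tD_\tau(u)\,d\tau\le Cd^2n\Delta^2$. By stationarity and a second use of Lemma 2,

$$
\tfrac12\mathbb E\{f(Y_t)-f(Y_0)\}^2=-\langle u(0),f\rangle
=\int_0^t\{D_\tau(f)+\mathcal E_\tau^1(u,f)\}\,d\tau\le Cd^2n\Delta^2\to0 .
$$

Apply this to each entry of $v_t$. The difference $\bar I-T^{-1}\int_0^Tv_t(Y_t)\,dt$ is the terminal value of a martingale, with second moment at most $1/n$. Hence

$$
\bar I=\Sigma_0+o_P(1),\qquad \Sigma_0=T^{-1}\int_0^Tv_t(Y_0)\,dt .
$$

This remains true under $\mu$, because $\mathbb P_\mu(E)\le e^\Gamma\mathbb P_\pi(E)^{1/2}$ for every event $E$.

Take $\phi_i$ as in the proof of Lemma 1, with $G=H$, and let

$$
M=e^{\mathrm i s^{\mathsf T}\bar U}\Big/\prod_m\phi_{i_m}(Y_{t_m-}).
$$

The number of events is dominated by a Poisson variable with mean $n$, so for large $n$ the variables $M$ are bounded in $L^2$. The martingale property gives $\mathbb E(M\mid Y_0)=1$. Taylor expansion gives

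$$
M=\exp(\mathrm i s^{\mathsf T}\bar U+\tfrac12s^{\mathsf T}\bar Is)+o_P(1).
$$

Multiply by $\exp(-\frac12s^{\mathsf T}\Sigma_0s+\mathrm i\operatorname{tr}B\Sigma_0)$, which is a bounded function of $Y_0$, and take expectations. This proves (12). ∎

### B.2. Proof of Corollary 2

Here $\Gamma=0$ and $R\le Nd$. If $n/N^2\to\infty$, use Theorem 2(a) with $R_*=Nd$. If $n/N^2\to0$, use Theorem 2(b).

For the last claim, by passing to subsequences it remains to treat the case in which $n/N^2$ is bounded away from zero and infinity. Choose $R_*=o(N)$ so that the balls of radius $R_*$ about the $k$ phases contain $H$ with $\pi$-probability $1-o(1)$. By stationarity, the expected number of events that occur outside these balls is $o(n)$. Theorem 2(a) applies. ∎

## Appendix C. Results from Section 5

### C.1. Proof of Theorem 3

We show that the law of $\bar I$ is insensitive to local changes in the parameter. That this implies mixed normality is an idea of Sweeting (1980); see also Le Cam and Yang (2000). Spanning-tree formulas have been used to bound stationary responses by Owen et al. (2020), among others. We need the following form (Freidlin and Wentzell, 1984, Ch. 6, Lemma 3.3).

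**Lemma 5 (Forest formula).** *Consider a finite Markov jump process with a set of absorbing states that is reachable from every state. A forest assigns one outgoing arrow to each nonabsorbing state, without creating a cycle. Its weight is the product of the rates of its arrows. The probability of absorption at $e$, starting from $y$, is the total weight of the forests in which $y$ leads to $e$, divided by the total weight of all forests.*

*Proof of Theorem 3.* Fix $h\in\mathbb R^p$ and a positive semidefinite matrix $A$, and put $\theta=h/\sqrt n$. Run the process for all positive times. Write $\mathbb E_\theta$ for expectation under $\beta_0+\theta$, with the same initial law and sending rates. Define

$$
g_\theta(t)=\mathbb E_\theta\exp\Big\{-n^{-1}\sum_{t_m\le tT}\operatorname{tr}AV_{i_m}(Y_{t_m-})\Big\},
$$

where $V_i$ is still evaluated at $\beta_0$.

Add two absorbing states. At an event from sender $i$ in state $y$, send the process to the first with probability $1-\exp\{-\operatorname{tr}AV_i(y)/n\}$. Send it to the second at constant rate $\lambda/T$, where $\lambda>0$. The probability of ending in the second is

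$$
\int_0^\infty\lambda e^{-\lambda t}g_\theta(t)\,dt .
$$

Changing the parameter from $\beta_0$ to $\beta_0+\theta$ multiplies each jump rate by a factor between $e^{-|\theta|}$ and $e^{|\theta|}$. By Lemma 5, the absorption probability changes by a factor between $e^{-2|\Omega||\theta|}$ and $e^{2|\Omega||\theta|}$. Both tend to 1.

The functions $g_\theta$ and $g_0$ are bounded by 1 and are Lipschitz with constant $|A|$. The Arzelà–Ascoli theorem and uniqueness of Laplace transforms therefore give

$$
g_\theta(1)-g_0(1)\to0. \tag{13}
$$

The likelihood ratio of $\beta_0+\theta$ to $\beta_0$ is $\exp\{h^{\mathsf T}\bar U-\frac12h^{\mathsf T}\bar Ih+o_P(1)\}$. Each event multiplies its square, in conditional mean, by at most $1+C|\theta|^2$. Its second moment is thus at most $e^{C|h|^2}$ for large $n$, and it is uniformly integrable.

Let $(U_\infty,I_\infty)$ be any subsequential weak limit of $(\bar U,\bar I)$. By (13),

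$$
\mathbb E\exp\{h^{\mathsf T}U_\infty-\tfrac12h^{\mathsf T}I_\infty h-\operatorname{tr}AI_\infty\}
=\mathbb E\exp\{-\operatorname{tr}AI_\infty\}.
$$

This holds for every positive semidefinite $A$. Hence, for every $h$, we have $\mathbb E(e^{h^{\mathsf T}U_\infty}\mid I_\infty)=\exp(\frac12h^{\mathsf T}I_\infty h)$ almost surely. Given $I_\infty$, the law of $U_\infty$ is therefore $\mathcal N(0,I_\infty)$. ∎

### C.2. Proof of Theorem 4

We embed the unit root example of Dickey and Fuller (1979).

*Part (a).* Let the choices be the points of the cycle $\mathbb Z/4m\mathbb Z$, and let $\Omega$ consist of the $8m$ ordered pairs of adjacent points. Let $f$ have period $4m$, with

$$
f(j)=j/m\quad(-m\le j\le m),\qquad f(j)=2-j/m\quad(m\le j\le3m).
$$

Since $f$ sums to zero over a period, there is a symmetric $H$ with $H(j,j+1)-H(j-1,j)=f(j)$. Take $\nu=1$, $\beta_0=0$ and unit sending rate. Then C1–C3 hold, and $R=m/2$ for $m\ge2$.

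The successive choices $X_k$ form a simple random walk. The $k$th event contributes $\frac12f(X_{k-1})(X_k-X_{k-1})$ to the score and $\frac14f(X_{k-1})^2$ to the information. In particular $\Delta\le1/m$.

Fix a small $\tau>0$ and take $n=T=\tau m^2$. Start from $\pi$ conditioned on $|X_0|\le\tau m$, so that $\Gamma$ is bounded. Let $K$ be the number of events. If the walk stays in $[-m,m]$, then

$$
U=\frac{X_K^2-X_0^2-K}{4m}.
$$

On the scale $\sqrt n$, the walk starts within $\sqrt\tau$ of the origin, and the ends of the interval are at $\pm\tau^{-1/2}$. By Donsker's theorem, $\liminf_m\mathbb P(U<0)$ tends to $\mathbb P(\chi_1^2<1)>0.68$ as $\tau\to0$. Fix $\tau$ so that this lower limit exceeds $0.6$.

Donsker's theorem also shows that $\bar I$ converges weakly to an almost surely positive variable. By Lemma 4, $\hat\beta$ exists with probability tending to one. By concavity, $Z$ then has the sign of $U$.

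*Part (b).* Allow all ordered pairs. Give adjacent pairs the offset 1 and all other pairs the offset $m^{-4}$. When the previous choice is $j$, let the covariate be $\pm f(j)/2$ for the choices $j\pm1$, and zero for the others. Keep $\beta_0=0$, $T$ and the initial law from part (a).

The true process is a potential model with $H=0$. Nonadjacent pairs have stationary probability $o(1)$, so $\Gamma$ remains bounded.

With probability $1-O(1/m)$ every step is to an adjacent point, and the trajectory can be coupled with that of part (a). On this event the two scores are equal, and the informations differ by a factor $1+O(m^{-3})$. The conclusions of part (a) therefore carry over.

If the covariate had a potential, then $R\le2$ by the argument of Section A.3. Theorem 1 would then give $\mathbb P(Z<0)\to\frac12$, a contradiction. ∎
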